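\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\NI}{\noindent}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}
\newtheorem{Remark}[Theorem]{\sc Remark}

\begin{document}

\title[Band kernels and left-invertible shifts]{Band kernels and left-invertible shifts with applications to spectra and Shimorin models}
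\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a scalar or matrix valued analytic kernel of finite bandwidth on the unit disc, and assume only that the shift $M_z$ is bounded on $\clh_k$. The leading coefficients of the triangular orthonormal basis of $\clh_k$ define a weighted shift $W$. We prove that, for every $\lambda \in \C$, the operator $M_z - \lambda$ is left-invertible if and only if $W - \lambda$ is, and that the two indices then agree. In the scalar case, with basis $\{(a_n + \cdots + a_{n,J} z^J) z^n\}_{n \geq 0}$, it follows that $M_z$ is left-invertible if and only if $\inf_n |a_n/a_{n+1}| > 0$, and that the approximate point spectrum of $M_z$ is an explicit annulus. Das and Sarkar proved the first assertion for bases $\{(a_n + b_n z)z^n\}_{n \geq 0}$ with $\limsup_n |b_n/a_{n+1}| < 1$.

We also bound the Shimorin left inverse with the best possible exponent, and classify the band kernels whose Shimorin kernels have finite bandwidth. The main theorem fails for infinite dimensional coefficient spaces, and it fails if the bandwidth is allowed to grow, however slowly.
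\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Weighted shifts are among the few non-normal operators whose spectra can be written down exactly (see the survey of Shields \cite{Shields}). Let $\{a_n\}_{n \geq 0}$ be non-zero scalars with $\sup_n |a_n/a_{n+1}| < \infty$, let $W$ be the unilateral shift with weights $a_n/a_{n+1}$, and set
\begin{equation}\label{eqn: radii}
r_- = \lim_{m \to \infty} \inf_{n \geq 0} \Big|\frac{a_n}{a_{n+m}}\Big|^{1/m} \quad \mbox{and} \quad r_+ = \lim_{m \to \infty} \sup_{n \geq 0} \Big|\frac{a_n}{a_{n+m}}\Big|^{1/m}.
\end{equation}
Then, by a theorem of Ridge \cite{Ridge} (also see \cite{Shields}),
\begin{equation}\label{eqn: Ridge}
\sigma(W) = \{|\lambda| \leq r_+\} \quad \mbox{and} \quad \sigma_{ap}(W) = \{r_- \leq |\lambda| \leq r_+\}.
\end{equation}
Here the approximate point spectrum $\sigma_{ap}(W)$ is the set of $\lambda$ for which $W - \lambda$ is not left-invertible. The operator $W$ is multiplication by $z$ on the space with orthonormal basis $\{a_n z^n\}_{n \geq 0}$. The aim of this paper is to show that \eqref{eqn: Ridge} survives when arbitrary terms of degrees $n+1, \ldots, n+J$ are added to $a_n z^n$, as long as multiplication by $z$ stays bounded.

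Let us fix the terminology. Let
\[
k(z,w) = \sum_{m,n=0}^\infty C_{mn} z^m \bar{w}^n \qquad (z, w \in \D)
\]
be a positive definite kernel on the open unit disc, with values in the $d \times d$ matrices, and let $\clh_k$ be its reproducing kernel Hilbert space of $\C^d$-valued analytic functions. We call $k$ a \textit{band kernel of bandwidth $J$} if $C_{mn} = 0$ for $|m-n| > J$. The case $J=1$ is that of \textit{tridiagonal kernels}. \textsf{Throughout, the shift $M_z$ is bounded on $\clh_k$ and $k(0,0)$ is invertible.} (The second assumption is only a convenience, see Remark \ref{rem: degenerate}.) Then the columns of certain matrix polynomials
\begin{equation}\label{eqn: Fn}
F_n(z) = (A_n + A_{n,1} z + \cdots + A_{n,J} z^J) z^n \qquad (n \geq 0),
\end{equation}
with $A_n$ invertible, form an orthonormal basis of $\clh_k$. The \textit{leading shift} of $k$ is the block weighted shift $W$ with weights $A_{n+1}^{-1} A_n$. If $d=1$, we write $f_n$ and $a_n$ for $F_n$ and $A_n$.

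Band kernels were introduced by Adams and McGuire \cite{AM01} (also see \cite{AMP, AMSS}). For $f_n(z) = (a_n + b_n z)z^n$, they showed that $M_z$ is bounded if
\begin{equation}\label{eqn: old}
\sup_{n} \Big|\frac{a_n}{a_{n+1}}\Big| < \infty \quad \mbox{and} \quad \limsup_{n} \Big|\frac{b_n}{a_{n+1}}\Big| < 1.
\end{equation}
Our starting point is the paper of Das and Sarkar \cite{DS}. Assuming \eqref{eqn: old} and $\C[z] \subseteq \clh_k$, they proved that $M_z$ is left-invertible if and only if $\inf_n |a_n/a_{n+1}| > 0$, and that its Shimorin kernel is then tridiagonal if and only if $b_0 = 0$ or $\{b_n/a_n\}$ is constant. Condition \eqref{eqn: old} is also assumed in their work on compact perturbations of isometries \cite{DS2}. B.~K.~Das and Mundayadan \cite{DM} found that the essential spectrum of a weighted backward shift on a tridiagonal space is an annulus, under the second condition in \eqref{eqn: old} and further conditions that make the operator a compact perturbation of a classical weighted shift. In another direction, Chavan and Trivedi \cite{CT} described the spectra of left-invertible weighted shifts on rooted directed trees of finite branching index, whose Shimorin kernels are band kernels.

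Condition \eqref{eqn: old} is a real restriction, because it forces $M_z$ to be similar to $W$ (Remark \ref{rem: similar}). It excludes the spaces with bounded point evaluations at finitely many boundary points that are studied in \cite{AM08, AW}. Without it, $M_z$ need not be similar to any weighted shift (Example \ref{ex: not similar}). Our main result, Theorem \ref{thm: main}, needs no condition of this kind:

\smallskip

\NI\textit{For every band kernel and every $\lambda \in \C$, the operator $M_z - \lambda$ is left-invertible if and only if $W - \lambda$ is left-invertible. In that case both are Fredholm, with the same index.}

\smallskip

\NI The theorem of Das and Sarkar is the case $d = J = 1$ and $\lambda = 0$, under \eqref{eqn: old}.

The paper is arranged as follows. Section \ref{sect: prep} sets up a formal version of the spaces $\clh_k$. In Section \ref{sect: dichotomy}, we show that left-invertibility of either $M_z - \lambda$ or $W - \lambda$ forces an exponential dichotomy for the Taylor coefficient functionals. In Section \ref{sect: division}, we show that such a dichotomy allows division by $z - \lambda$. The main theorem follows in Section \ref{sect: spectra}. For scalar kernels it says that \eqref{eqn: Ridge} holds for $M_z$, and we show that $r_\pm$ depend only on the diagonal coefficients $C_{nn}$ (Corollary \ref{cor: scalar}).

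Section \ref{sect: Shimorin} deals with the Shimorin left inverse $L_{M_z} = (M_z^* M_z)^{-1} M_z^*$. For $d=1$ and $\epsilon = \inf_n |a_n/a_{n+1}| > 0$, we prove in Theorem \ref{thm: norm} that
\[
\frac{1}{\epsilon} \leq \|L_{M_z}\| \leq \frac{2 \cdot 7^J}{\epsilon} \Big(\frac{\|M_z\|}{\epsilon}\Big)^{2J},
\]
where the exponent $2J$ cannot be lowered. Theorem \ref{thm: Shimorin} extends the classification of Shimorin kernels in \cite{DS} to all band kernels. In Section \ref{sect: final}, we show that neither $d < \infty$ nor $J < \infty$ can be dropped from the main theorem.

Several of our tools are classical. The link between dichotomies and spectra of block weighted shifts is due to Ben-Artzi and Gohberg \cite{BG}, and Lemma \ref{lemma: dichotomy} adapts a standard argument from stability theory \cite{Coppel}. Section \ref{sect: division} uses Auerbach's device of choosing columns of maximal determinant, and a simple form of Cartan's minimum modulus lemma. We prove the versions that we need.

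\section{Preparatory results}\label{sect: prep}

It is convenient to work with formal power series $f = \sum_m \hat{f}(m) z^m$. The space $\C^d[[z]]$ carries the topology of coefficientwise convergence. For a scalar polynomial $q$, we write $\|q\|_1 = \sum_m |\hat{q}(m)|$.

\begin{Definition}
A \textit{band space of bandwidth $J$} is a Hilbert space $\clh \subseteq \C^d[[z]]$ such that the maps $E_m f = \hat{f}(m)$ and $Tf = zf$ are bounded on $\clh$, and such that the columns of a sequence $\{F_n\}_{n \geq 0}$ of the form \eqref{eqn: Fn}, with every $A_n$ invertible, are an orthonormal basis of $\clh$.
\end{Definition}

Set
\[
\clh_n = \{f \in \clh: \hat{f}(m) = 0 \mbox{ for } m < n\} \quad \mbox{and} \quad \clw_n = \clh_n \ominus \clh_{n+1},
\]
and let $P_n$ be the orthogonal projection onto $\clw_n$. In a band space, $\clw_n$ is spanned by the columns of $F_n$. Note that $P_n f$ depends only on $\hat{f}(0), \ldots, \hat{f}(n)$.

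The following lemma is the familiar Cholesky factorization (cf. \cite{AM01, AMP}).

\begin{Lemma}\label{lemma: Cholesky}
Let $k$ be a matrix valued analytic kernel on a disc centred at $0$, with $k(0,0)$ invertible and $M_z$ bounded. Then $k$ has bandwidth $J$ if and only if $\clh_k$ is a band space of bandwidth $J$.
\end{Lemma}
\begin{proof}
We have $\clh_k = \bigoplus_n \clw_n$. The map $E_n$ is injective on $\clw_n$, and it maps $\clw_n$ onto $\C^d$ because $z^n k(\cdot, 0)\eta \in \clh_n$ for $\eta \in \C^d$. Moreover $E_m E_j^* = C_{mj}$, and $\clw_n$ lies in the span of the ranges of $E_0^*, \ldots, E_n^*$. If $k$ has bandwidth $J$, these ranges consist of polynomials of degree at most $n+J$, and orthonormal bases of the spaces $\clw_n$ give \eqref{eqn: Fn}. The converse follows from $k(z,w) = \sum_n F_n(z) F_n(w)^*$.
\end{proof}

Let $\clh$ be a band space. For $\alpha = (n,i)$, we denote the $i$-th column of $F_n$ by $f_\alpha$, and we write
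\[
|\alpha| = n \quad \mbox{and} \quad f_\alpha = z^{|\alpha|} p_\alpha.
\]
Thus $\deg p_\alpha \leq J$. We realize the leading shift on $\clh$ as
\begin{equation}\label{eqn: W}
W = \sum_{n \geq 0} P_{n+1} T P_n.
\end{equation}
For $f \in \clw_n$, the vector $Wf$ is the element of $\clw_{n+1}$ whose leading coefficient is $\hat{f}(n)$. Hence $W F_n \eta = F_{n+1} A_{n+1}^{-1} A_n \eta$, as required.

Two operations produce new band spaces. In each case the new space is normed so that the given map is unitary.
\begin{enumerate}
\item \textit{Dilation.} For $\rho > 0$, apply $f(z) \mapsto f(\rho z)$. The shift and the leading shift of the new space correspond to $T/\rho$ and $W/\rho$.
\item \textit{Removal of a factor.} Let $\Theta$ be a $d \times d$ matrix polynomial such that $\Theta(0)$ is invertible and every $\Theta^{-1} F_n$ is a polynomial. Apply $f \mapsto \Theta^{-1} f$. This preserves $T$ and $W$. The bandwidth grows at most by the degree of the adjugate of $\Theta$, so it does not grow if $d=1$.
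\end{enumerate}

We say that $\clh$ is \textit{reduced} if the vectors $z^j f_\alpha$, $j \geq 0$, span $\C^d[z]$. In this case $\C^d[z] \subseteq \clh$, and $z^n \C^d[z]$ is dense in $\clh_n$.

\begin{Lemma}\label{lemma: reduced}
Every band space becomes reduced after the removal of a factor.
\end{Lemma}
\begin{proof}
The span $\clm$ of the vectors $z^j f_\alpha$ is a $\C[z]$-submodule of $\C^d[z]$, and it has rank $d$ since $\det F_0 \neq 0$. As $\C[z]$ is a principal ideal domain, $\clm = \Theta\, \C^d[z]$ for a $d \times d$ matrix polynomial $\Theta$. Every $\Theta^{-1} F_n$ is a polynomial, and $\Theta(0)$ is invertible because $F_0(0)$ is.
\end{proof}

\begin{Lemma}\label{lemma: basic}
Let $\clh$ be a band space, let $X$ be $T$ or $W$, and let $\lambda \in \C$. Then $X - \lambda$ is injective and $\dim \ker (X - \lambda)^* \leq d$. In particular, $X - \lambda$ is left-invertible if and only if it is Fredholm. Moreover $\overline{X \clh_n} = \clh_{n+1}$, and so $\ker X^* = \clw_0$.
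\end{Lemma}
\begin{proof}
Injectivity follows by looking at the first non-zero coefficient. We may assume that $\clh$ is reduced. For $T$, use
\[
\C^d[z] = \C^d + (z - \lambda) \C^d[z] \quad \mbox{and} \quad z^{n+1} \C^d[z] \subseteq T \clh_n \subseteq \clh_{n+1}.
\]
For $W$, use $W \clw_n = \clw_{n+1}$, which shows that $\clw_0 + \ran (W - \lambda)$ contains every $\clw_n$.
\end{proof}

\section{Left-invertibility and dichotomies}\label{sect: dichotomy}

By dilation, it will be enough to study points $\lambda$ of the unit circle $\T$. Let $\clr_D$ be the space of $1 \times d$ polynomial rows of degree at most $D$. For $\xi \in \clr_D$ and $m \geq 0$, define $v_m(\xi) \in \clh$ and $\nu_m(\xi)$ by
\[
\langle f, v_m(\xi) \rangle = \widehat{\xi f}(m) \quad (f \in \clh), \qquad \nu_m(\xi) = \|v_m(\xi)\| = \Big(\sum_\alpha |\widehat{\xi f_\alpha}(m)|^2\Big)^{1/2}.
\]
Directly from the definition, for $m \geq 1$,
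\begin{equation}\label{eqn: chain}
T^* v_m(\xi) = v_{m-1}(\xi), \qquad \nu_{m-1}(\xi) \leq \|T\| \nu_m(\xi),
\end{equation}
and
\begin{equation}\label{eqn: support}
P_n v_m(\xi) = 0 \quad \mbox{unless} \quad m - J - D \leq n \leq m.
\end{equation}
For $m \geq D$, the seminorm $\nu_m$ is a norm on $\clr_D$. Indeed, if $\xi_j z^j$ is the lowest term of $\xi \neq 0$, there is an $f \in \clw_{m-j}$ with $\xi_j \hat{f}(m-j) \neq 0$.

We call a polynomial row $\xi$ \textit{stable} if $\sup_m \nu_m(\xi) < \infty$. By \eqref{eqn: support}, this is equivalent to $\sup_\alpha \|\xi p_\alpha\|_1 < \infty$.

\begin{Definition}
A reduced band space is \textit{normalized} if there is a constant projection $\Pi = \operatorname{diag}(I_{d_0}, 0)$, $0 \leq d_0 \leq d$, such that a polynomial row $\xi$ is stable exactly when $\xi = \xi \Pi$.
\end{Definition}

\begin{Lemma}\label{lemma: normalized}
Every band space becomes normalized after the removal of a factor. If $d=1$, every reduced band space is normalized.
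\end{Lemma}
\begin{proof}
Assume that $\clh$ is reduced. The stable rows form a $\C[z]$-module $\cls$. Suppose $q \xi \in \cls$ for a scalar polynomial $q \neq 0$. Multiplication by $q$ is bounded below on the polynomials of degree at most $J + \deg \xi$, and hence $\xi \in \cls$. The quotient of the module of all rows by $\cls$ is therefore torsion free, and so it is free. Thus there is a matrix polynomial $V$, with polynomial inverse, whose first $d_0$ rows are a basis of $\cls$. The space $V \clh$ is reduced. A row $\xi$ is stable for it if and only if $\xi V \in \cls$, that is, $\xi = \xi \Pi$. If $d=1$, then $V$ is a constant.
\end{proof}

We say that $\clh$ satisfies $(H_D)$ if there exist $C_0 > 1$ and $N \geq D$ such that
\begin{equation}\label{eqn: H}
\sum_{m=a}^b \nu_m(\xi)^2 \leq C_0 \big(\nu_a(\xi)^2 + \nu_b(\xi)^2\big) \qquad (\xi \in \clr_D,\ N \leq a \leq b).
\end{equation}

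\begin{Proposition}\label{prop: H}
Let $\clh$ be a band space and let $\lambda_0 \in \T$. If $T - \lambda_0$ or $W - \lambda_0$ is left-invertible, then $(H_D)$ holds for every $D$.
\end{Proposition}
\begin{proof}
Let $X - \lambda_0$ be the left-invertible operator. By Lemma \ref{lemma: basic}, $(X - \lambda_0)^*$ is Fredholm. Its kernel meets $\clh_{n_0}$ trivially for some $n_0$, and so it is bounded below on $\clh_{n_0}$. Put $T_1 = T$ and
\[
T_s = \sum_{j \geq 0} s^j \Big(\sum_{n \geq 0} P_{n+1+j} T P_n\Big) \qquad (0 < s < 1).
\]
Then $P_l T_s P_n = s^{l-n-1} P_l T P_n$ and $\|T_s - W\| \leq s\|T\|/(1-s)$. Take $s = 1$ if $X = T$, and take $s$ small if $X = W$. In both cases there are $c > 0$ and an arc $\Gamma \subseteq \T$ around $\lambda_0$ such that
\begin{equation}\label{eqn: below}
\|(T_s - \lambda)^* y\| \geq c \|y\| \qquad (y \in \clh_{n_0},\ \lambda \in \Gamma).
\end{equation}
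Fix $\xi \in \clr_D$ and set $u_m = \sum_n s^{m-n} P_n v_m(\xi)$. By \eqref{eqn: chain} and \eqref{eqn: support},
\[
T_s^* u_m = u_{m-1} \quad \mbox{and} \quad s^{J+D} \nu_m(\xi) \leq \|u_m\| \leq \nu_m(\xi).
\]
Let $n_0 + J + D \leq a < b$. Then $y(\lambda) = \sum_{m=a+1}^b \bar{\lambda}^m u_m$ lies in $\clh_{n_0}$, and
\[
(T_s - \lambda)^* y(\lambda) = \bar{\lambda}^{a+1} u_a - \bar{\lambda}^{b+1} u_b.
\]
By \eqref{eqn: below}, $\|y(\lambda)\| \leq c^{-1}(\nu_a(\xi) + \nu_b(\xi))$ on $\Gamma$.

Each coordinate $\langle f_\alpha, y(\lambda) \rangle$ is $\lambda^{|\alpha|}$ times a polynomial in $\lambda$ of degree at most $J+D$. On such polynomials the norms of $L^2(\Gamma)$ and $L^2(\T)$ are equivalent. Summing over $\alpha$, we get
\[
\sum_{m=a+1}^b \|u_m\|^2 = \frac{1}{2\pi}\int_\T \|y(\lambda)\|^2 |d\lambda| \leq C \int_\Gamma \|y(\lambda)\|^2 |d\lambda|,
\]
where $C$ depends only on $\Gamma$ and $J+D$. This gives \eqref{eqn: H}.
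\end{proof}

In a normalized space, we write $\xi^+ = \xi \Pi$ and $\xi^- = \xi (I - \Pi)$.

\begin{Lemma}\label{lemma: dichotomy}
Suppose $\clh$ is normalized and satisfies $(H_D)$. Then there exist $N$, $C$ and $\theta \in (0,1)$ such that, for all $\xi \in \clr_D$,
\[
\nu_n(\xi^+) \leq C \theta^{n-m} \nu_m(\xi) \quad (N \leq m \leq n), \qquad \nu_n(\xi^-) \leq C \theta^{m-n} \nu_m(\xi) \quad (N \leq n \leq m).
\]
\end{Lemma}
\begin{proof}
Let $C_0$ and $N$ be as in \eqref{eqn: H}. First let $\xi = \xi^+$. The sequence $\nu_m(\xi)$ is bounded, so it is square summable by \eqref{eqn: H}. Letting $b \to \infty$, we see that the tails $t_a = \sum_{m \geq a} \nu_m(\xi)^2$ satisfy $t_a \leq C_0 \nu_a(\xi)^2 = C_0(t_a - t_{a+1})$. Hence
\[
\nu_n(\xi)^2 \leq t_n \leq C_0 (1 - C_0^{-1})^{n-m} \nu_m(\xi)^2 \qquad (N \leq m \leq n).
\]

Next let $\xi = \xi^-$, and put $t_b' = \sum_{m=N}^b \nu_m(\xi)^2$. If $\xi \neq 0$, then $\xi$ is not stable, and $t'_b$ increases to infinity. The set of such $\xi \in \clr_D$ with $\nu_N(\xi) = 1$ is compact. So there is a $b_0$, independent of $\xi$, with $t_b' \geq 2 C_0 \nu_N(\xi)^2$ for $b \geq b_0$. For these $b$, \eqref{eqn: H} gives $t_b' \leq 2 C_0 \nu_b(\xi)^2$. All norms on $\clr_D$ are equivalent, and so $t_b' \leq C_1 \nu_b(\xi)^2$ for every $b \geq N$ and some $C_1 > 1$. As before,
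\[
\nu_n(\xi)^2 \leq t_n' \leq C_1 (1 - C_1^{-1})^{m-n} \nu_m(\xi)^2 \qquad (N \leq n \leq m).
\]

We have proved the two estimates, with some constants $C_2$ and $\theta$, but with $\nu_m(\xi^\pm)$ in place of $\nu_m(\xi)$ on the right. Choose $l$ with $C_2^2 \theta^{2l} \leq \frac12$. For $\xi \in \clr_D$ and $m \geq N + l$, these estimates and \eqref{eqn: chain} give
\[
\begin{split}
\nu_m(\xi^+) & \leq C_2 \theta^l \big(\nu_{m-l}(\xi) + \nu_{m-l}(\xi^-)\big) \leq C_2 \theta^l \|T\|^l \nu_m(\xi) + \tfrac12 \nu_m(\xi^-)
\\
& \leq \big(C_2 \theta^l \|T\|^l + \tfrac12\big) \nu_m(\xi) + \tfrac12 \nu_m(\xi^+).
\end{split}
\]
Therefore $\nu_m(\xi^\pm) \leq C \nu_m(\xi)$, and it remains to replace $N$ by $N+l$.
\end{proof}

\section{Division in band spaces}\label{sect: division}

In this section $\clh$ is a normalized band space,
\[
D = (d-1)J \quad \mbox{and} \quad \ell = J + D = dJ,
\]
and $\clh$ satisfies $(H_D)$. We fix $N \geq \ell$ and $\theta$ as in Lemma \ref{lemma: dichotomy}. Applying that lemma to constant rows, we get $\sum_m \|\Pi E_m\| < \infty$. Hence
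\[
K_\lambda f = \sum_{m \geq 0} \lambda^m \Pi \hat{f}(m) \in \C^d \subseteq \clh \qquad (\lambda \in \T)
\]
defines a uniformly bounded family of operators on $\clh$. Define the formal series
\[
R_\lambda f = (z - \lambda)^{-1} (f - K_\lambda f) \qquad (f \in \clh,\ \lambda \in \T).
\]
The map $R_\lambda : \clh \to \C^d[[z]]$ is continuous, and
\begin{equation}\label{eqn: identities}
(z - \lambda) R_\lambda f = f - K_\lambda f, \qquad K_\lambda (T - \lambda) = 0, \qquad R_\lambda (T - \lambda) = I.
\end{equation}
If $f$ is a polynomial, then $K_\lambda f = \Pi f(\lambda)$, and the definition of $R_\lambda f$ makes sense for every $\lambda \neq 0$.

Our goal is to show that $R_\lambda$ is bounded on $\clh$. We do not estimate its matrix. Instead we write it as $\sum_{j=0}^M T^j X_j$, where the matrices of the $X_j$ decay exponentially away from the diagonal.

For a set $I$ of $d$ indices, let $\delta_I = \det (p_\gamma)_{\gamma \in I}$, a polynomial of degree at most $\ell$. For $m \geq N$, consider the windows
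\[
\Lambda_m = \{\beta : m - \ell \leq |\beta| \leq m\} \quad \mbox{and} \quad \Lambda_m' = \Lambda_m \cup \Lambda_{m+1}.
\]
Choose $I_m \subseteq \Lambda_m$ and $I_m' \subseteq \Lambda_m'$ so as to maximize $\|\delta_I\|_1$ in the respective windows, and call the determinants $\delta_m$ and $\delta_m'$. They are non-zero, since $A_m$ is invertible.

\begin{Lemma}\label{lemma: local}
Let $\frac12 \leq |\lambda| \leq 2$ and $\delta_m'(\lambda) \neq 0$. If $g = \sum_{\beta \in \Lambda_m'} x_\beta f_\beta$ vanishes at $\lambda$, then
\[
\frac{g}{z - \lambda} = \sum_{j=0}^{2\ell} \sum_{\beta \in \Lambda_m'} c_{j\beta} z^j f_\beta, \qquad \mbox{where} \quad |c_{j\beta}| \leq C \frac{\|\delta_m'\|_1}{|\delta_m'(\lambda)|} \max_{\beta' \in \Lambda'_m} |x_{\beta'}|,
\]
and $C$ depends only on $d$ and $J$.
\end{Lemma}
\begin{proof}
For $\beta \in \Lambda_m'$, Cramer's rule gives $\delta_m' p_\beta = \sum_{\gamma \in I_m'} \delta_{\gamma\beta} p_\gamma$, where $\delta_{\gamma \beta}$ is obtained from $\delta_m'$ by replacing the column $p_\gamma$ by $p_\beta$. By maximality, $\|\delta_{\gamma\beta}\|_1 \leq \|\delta_m'\|_1$. Multiplying by $z^{m+1}$, we get
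\[
q_\beta f_\beta = \sum_{\gamma \in I_m'} q_{\gamma\beta} f_\gamma, \qquad q_\beta = z^{m+1-|\beta|} \delta_m', \quad q_{\gamma\beta} = z^{m+1-|\gamma|} \delta_{\gamma\beta}.
\]
These scalar polynomials have degree at most $2\ell+1$. With the notation $q^\flat = (q - q(\lambda))/(z - \lambda)$, the relation reads
\[
q_\beta(\lambda) f_\beta - \sum_{\gamma \in I_m'} q_{\gamma\beta}(\lambda) f_\gamma = (z - \lambda) \Big(\sum_{\gamma \in I_m'} q_{\gamma\beta}^\flat f_\gamma - q_\beta^\flat f_\beta\Big).
\]
Multiply by $x_\beta/q_\beta(\lambda)$ and sum over $\beta$. This gives $g - \sum_{\gamma \in I_m'} y_\gamma f_\gamma = (z - \lambda) h$ for some scalars $y_\gamma$, where $h$ has the required form and satisfies the required bounds. The vectors $f_\gamma(\lambda)$, $\gamma \in I_m'$, are linearly independent. Evaluating at $\lambda$, we find that every $y_\gamma$ is zero.
\end{proof}

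We have no control over the zeros of $\delta_m$ and $\delta_m'$, so there may be no circle that avoids them uniformly. The remedy is to use different circles for different basis vectors.

\begin{Lemma}\label{lemma: circles}
For each $\varepsilon \in (0,1)$ there is a constant $C$ with the following property. Given $n \geq 0$ and an interval of length $\varepsilon$ in $[\frac12, 2]$, there is an $r$ in this interval such that
\begin{equation}\label{eqn: good}
\|\delta\|_1 \leq C (1 + |m-n|)^{2\ell} |\delta(\lambda)| \qquad (|\lambda| = r,\ m \geq N,\ \delta \in \{\delta_m, \delta_m'\}).
\end{equation}
\end{Lemma}
\begin{proof}
Put $t_m = \varepsilon (12\ell+1)^{-1} (1 + |m-n|)^{-2}$. For each $m$ and each of the at most $2\ell$ zeros $\zeta$ of $\delta_m \delta_m'$, discard the points $r$ with $|r - |\zeta|| < t_m$. Since $\sum_{j \in \mathbb{Z}} (1+|j|)^{-2} < 3$, the discarded set has measure less than $\varepsilon$. Let $r$ be a remaining point, and let $|\lambda| = r$. For each such zero,
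\[
1 + |\zeta| \leq 3 + |\lambda - \zeta| \leq 4 t_m^{-1} |\lambda - \zeta|.
\]
Factoring $\delta$ into linear factors, we obtain $\|\delta\|_1 \leq (4/t_m)^\ell |\delta(\lambda)|$.
\end{proof}

\begin{Theorem}\label{thm: division}
Each $R_\lambda$, $\lambda \in \T$, maps $\clh$ into $\clh$, and $\sup_{\lambda \in \T} \|R_\lambda\| < \infty$.
\end{Theorem}
\begin{proof}
Choose $\varepsilon \in (0, \frac14)$ and $\tau$ such that $\theta_1 := \theta/(1 - 2\varepsilon) < \tau < 1$. Since $\clh$ is reduced, there is an $M \geq 2\ell$ such that all vector polynomials of degree at most $N+J$ lie in the span of a fixed finite set of vectors $z^j f_\beta$ with $j \leq M$. Define
\[
\clb_n = \Big\{\sum_{j=0}^M \sum_\beta c_{j\beta} z^j f_\beta : |c_{j\beta}| \leq \tau^{||\beta| - n|}\Big\} \subseteq \C^d[[z]].
\]
This set is convex and balanced. It is compact, being a continuous image of a product of closed discs.

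Fix $\alpha$ with $|\alpha| \geq N$, and put $n = |\alpha| + \ell$. By Lemma \ref{lemma: circles}, choose radii $\rho_1 \in [1 - 2\varepsilon, 1 - \varepsilon]$ and $\rho_2 \in [1 + \varepsilon, 1 + 2\varepsilon]$ for which \eqref{eqn: good} holds. In Steps 1 and 2, $\lambda$ lies on one of these two circles. The letter $C$ denotes constants that do not depend on $\alpha$, $m$ or $\lambda$.

\smallskip

\NI\textsf{Step 1: Interpolation.} Fix $m \geq N$, and let $\xi_\gamma$, $\gamma \in I_m$, be the rows of the adjugate of $(p_\gamma)_{\gamma \in I_m}$. Then $\xi_\gamma \in \clr_D$. For $\eta \in \C^d$, the polynomial
\[
G_m \eta = \sum_{\gamma \in I_m} x_\gamma f_\gamma, \qquad x_\gamma = \frac{\xi_\gamma(\lambda) \eta}{\lambda^{|\gamma|} \delta_m(\lambda)},
\]
takes the value $\eta$ at $\lambda$. The product $\xi_\gamma p_\beta$ is the determinant obtained from $\delta_m$ by replacing $p_\gamma$ by $p_\beta$. So $\|\xi_\gamma p_\beta\|_1 \leq \|\delta_m\|_1$ for $\beta \in \Lambda_m$, and \eqref{eqn: support} gives
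\begin{equation}\label{eqn: cofactor}
\nu_m(\xi_\gamma) \leq C \|\delta_m\|_1.
\end{equation}
Set $\eta^+ = \Pi f_\alpha(\lambda)$ and $\eta^- = (I - \Pi) f_\alpha(\lambda)$, and define
\[
g_m = G_m \eta^+ \quad (N \leq m \leq n), \qquad h_m = G_m \eta^- \quad (m \geq n).
\]
We have $\xi_\gamma(\lambda) \eta^\pm = (\xi_\gamma^\pm f_\alpha)(\lambda)$. The polynomial $\xi_\gamma^\pm f_\alpha$ involves only powers $z^l$ with $n - \ell \leq l \leq n$, and its $l$-th coefficient is at most $\nu_l(\xi_\gamma^\pm) \leq \|T\|^{n-l} \nu_n(\xi_\gamma^\pm)$ in modulus. In the indicated ranges of $m$, Lemma \ref{lemma: dichotomy} and \eqref{eqn: cofactor} therefore give
\[
|\xi_\gamma(\lambda) \eta^\pm| \leq C |\lambda|^n \nu_n(\xi_\gamma^\pm) \leq C |\lambda|^n \theta^{|m-n|} \|\delta_m\|_1.
\]
Since $|\lambda|^{\pm 1} \leq (1 - 2\varepsilon)^{-1}$, it follows from \eqref{eqn: good} that the coefficients of $g_m$ and $h_m$ satisfy
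\begin{equation}\label{eqn: x}
|x_\gamma| \leq C (1 + |m-n|)^{2\ell}\, \theta_1^{|m-n|}.
\end{equation}

\NI\textsf{Step 2: Telescoping.} Since $h_m \to 0$ in $\C^d[[z]]$, we have
\[
f_\alpha - \eta^+ = (f_\alpha - g_n - h_n) + \sum_{m=N}^{n-1} (g_{m+1} - g_m) + \sum_{m=n}^\infty (h_m - h_{m+1}) + (g_N - \eta^+).
\]
Every bracket is a polynomial that vanishes at $\lambda$. We divide each of them by $z - \lambda$.

Lemma \ref{lemma: local} applies to the first bracket with the window $\Lambda_n'$, and to the $m$-th term of either sum with the window $\Lambda_m'$. By \eqref{eqn: good} and \eqref{eqn: x}, the resulting coefficients $c_{j\beta}$ are at most
\[
C (1 + |m-n|)^{4\ell}\, \theta_1^{|m-n|} \leq C \tau^{|m-n|}
\]
in modulus. An index $\beta$ belongs to at most $\ell+2$ windows $\Lambda_m'$, and $||\beta| - m| \leq \ell + 1$ for each of them. So these quotients add up to an element of $C \clb_n$.

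The last quotient is $(g_N - g_N(\lambda))/(z - \lambda)$. It has degree at most $N+J$, and by \eqref{eqn: x} its coefficients are at most $C \tau^n$ in modulus. By the choice of $M$, it also lies in $C \clb_n$. Thus $R_\lambda f_\alpha \in C \clb_n$ on both circles.

\smallskip

\NI\textsf{Step 3: Return to $\T$.} Each coefficient of the series $R_\lambda f_\alpha$ is analytic in $\lambda \in \C \setminus \{0\}$. Hence, coefficientwise,
\[
R_\mu f_\alpha = \frac{1}{2\pi i} \Big(\int_{|\lambda| = \rho_2} - \int_{|\lambda| = \rho_1}\Big) \frac{R_\lambda f_\alpha}{\lambda - \mu}\, d\lambda \qquad (\mu \in \T).
\]
Here $|\lambda - \mu| \geq \varepsilon$. As $\clb_n$ is compact, convex and balanced, we conclude that $R_\mu f_\alpha \in C \clb_n$, with $C$ independent of $\mu$ and $\alpha$. That is,
\[
R_\mu f_\alpha = \sum_{j=0}^M z^j \sum_\beta c_{j\beta}^\alpha f_\beta, \qquad |c_{j\beta}^\alpha| \leq C \tau^{||\beta| - |\alpha||} \qquad (|\alpha| \geq N).
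\]
By the Schur test, the matrices $(c_{j\beta}^\alpha)_{\beta, \alpha}$ define operators $X_j : \clh_N \to \clh$ whose norms are bounded independently of $\mu$. The maps $R_\mu$ and $\sum_{j=0}^M T^j X_j$ are continuous from $\clh_N$ to $\C^d[[z]]$ and agree on a basis, so they agree on $\clh_N$. Finally, the last identity in \eqref{eqn: identities} gives
\[
\mu^N R_\mu = R_\mu T^N - \sum_{j=0}^{N-1} \mu^{N-1-j} T^j.
\]
Since $T^N \clh \subseteq \clh_N$, the theorem follows.
\end{proof}

\section{Band spaces and spectra}\label{sect: spectra}

We first combine the results of the last two sections.

\begin{Proposition}\label{prop: circle}
For a normalized band space $\clh$, the following are equivalent:
\begin{enumerate}
\item $T - \lambda$ is left-invertible for some $\lambda \in \T$.
\item $W - \lambda$ is left-invertible for some $\lambda \in \T$.
\item $\clh$ satisfies $(H_D)$ with $D = (d-1)J$.
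\item For every $\lambda \in \T$, both $T - \lambda$ and $W - \lambda$ are left-invertible and have index $-d_0$, where $d_0$ is the rank of $\Pi$.
\end{enumerate}
\end{Proposition}
\begin{proof}
In view of Proposition \ref{prop: H}, only $(3) \Rightarrow (4)$ needs proof. By Theorem \ref{thm: division} and \eqref{eqn: identities}, $R_\lambda$ is a left inverse of $T - \lambda$, and $\ran(T - \lambda) = \ker K_\lambda$. This space has codimension $d_0$.

To pass to $W$, we average over rotations. For $\lambda \in \T$, let $U_\lambda = \sum_n \lambda^n P_n$ and
\[
T(\lambda) = \bar{\lambda} U_\lambda T U_\lambda^*, \qquad Y(\lambda) = \lambda U_\lambda R_\lambda U_\lambda^*, \qquad Z(\lambda) = U_\lambda K_\lambda U_\lambda^*.
\]
These families are uniformly bounded, and by \eqref{eqn: identities},
\begin{equation}\label{eqn: rotated}
(T(\lambda) - I) Y(\lambda) = I - Z(\lambda).
\end{equation}
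We claim that all their blocks are polynomials in $\lambda$. Let $f \in \clw_n$. Then
\[
\begin{split}
P_m T(\lambda) f & = \lambda^{m-n-1} P_m T f, \qquad P_m Z(\lambda) f = \lambda^{m-n} P_m K_\lambda f,
\\
P_m Y(\lambda) f & = - \sum_{j=0}^m \lambda^{m-n-j} P_m T^j (f - K_\lambda f).
\end{split}
\]
For the last formula, expand $(z - \lambda)^{-1} = -\sum_j \lambda^{-j-1} z^j$ and recall that $P_m$ depends only on the first $m+1$ coefficients. Now $P_m T^j f = 0$ for $j > m-n$, and $K_\lambda f = \Pi f(\lambda)$ is a polynomial in $\lambda$ divisible by $\lambda^n$. This proves the claim.

The weak mean values of the three families over $\T$ are bounded operators, whose blocks are the constant terms of these polynomials. The mean of $T(\lambda)$ is $W$. Call the other two means $Y_0$ and $Z_0$. Then
\[
Z_0 f = P_0 \Pi \hat{f}(n) \qquad (f \in \clw_n).
\]
Hence $Z_0 W = Z_0$. Also $Z_0$ has rank $d_0$, because $P_0$ is injective on constants. Since $T(\lambda)$ is lower triangular, each block of the product in \eqref{eqn: rotated} is a finite sum. Taking constant terms, we get $(W - I) Y_0 = I - Z_0$. Therefore $\ran (W - I) = \ker Z_0$, and by Lemma \ref{lemma: basic}, $W - I$ is left-invertible with index $-d_0$. Since $U_\lambda W U_\lambda^* = \lambda W$, the same holds for $W - \lambda$, $\lambda \in \T$.
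\end{proof}

We now come to the main result. We write $\sigma_e$ for the Fredholm essential spectrum.

\begin{Theorem}\label{thm: main}
Let $k$ be a $d \times d$ matrix valued band kernel of any finite bandwidth such that $M_z$ is bounded on $\clh_k$. Let $W$ be its leading shift, and let $\lambda \in \C$. Then $M_z - \lambda$ is left-invertible if and only if $W - \lambda$ is left-invertible, and in that case the two operators are Fredholm with the same index. Consequently
\[
\sigma_{ap}(M_z) = \sigma_e(M_z) = \sigma_e(W) = \sigma_{ap}(W) \quad \mbox{and} \quad \sigma(M_z) = \sigma(W).
\]
In particular, $M_z$ is left-invertible if and only if $\sup_n \|A_n^{-1} A_{n+1}\| < \infty$. The same statements hold in every band space.
\end{Theorem}
\begin{proof}
By Lemma \ref{lemma: Cholesky}, it suffices to consider a band space $\clh$ with shift $T$. If $\lambda \neq 0$, dilate by $|\lambda|$, normalize by Lemma \ref{lemma: normalized}, and apply Proposition \ref{prop: circle}.

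Let $\lambda = 0$, and suppose $T$ is left-invertible. Then $T \clh_n = \clh_{n+1}$ by Lemma \ref{lemma: basic}. Given $f \in \clw_n$, write $Wf = Tg$ with $g \in \clh_n$. Comparing leading coefficients gives $P_n g = f$, and so $\|f\| \leq \|g\| \leq C \|Wf\|$, with $C$ independent of $n$. Thus $W$ is left-invertible.

Conversely, suppose $W$ is left-invertible. Its index is $-d$, so $W - \rho$ is left-invertible with index $-d$ for small $\rho > 0$. Dilate by $\rho$ and normalize. Proposition \ref{prop: circle} shows that $(H_D)$ holds and that $\Pi = I$. For a polynomial $f$ we then have
\[
R_\lambda (zf) = \frac{z f(z) - \lambda f(\lambda)}{z - \lambda}.
\]
This is a polynomial in $z$ and $\lambda$, and its mean over $\lambda \in \T$ is $f$. By Theorem \ref{thm: division}, $\|f\| \leq C \|zf\|$. Polynomials are dense, so $T$ is left-invertible. Both indices equal $-d$ by Lemma \ref{lemma: basic}.

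The equalities of spectra follow from Lemma \ref{lemma: basic} and the equality of indices. The last criterion says that the weights of $W$ have uniformly bounded inverses.
\end{proof}

\begin{Remark}\label{rem: degenerate}
If $k \neq 0$ and $k(0,0)$ is singular, define $W$ by \eqref{eqn: W}. The assertions on $M_z - \lambda$ and $W - \lambda$ remain true. Indeed, the spaces $E_n \clw_n \subseteq \C^d$ increase with $n$, so they equal a fixed space $\cle'$ for $n \geq n_0$. If $B$ is the orthogonal projection onto $\cle'$, then $f \mapsto z^{-n_0} Bf$ identifies $\clh_{n_0}$ with a band space of $\cle'$-valued series, whose shift and leading shift are the restrictions of $M_z$ and $W$. Restriction to an invariant subspace of finite codimension changes neither closedness of the range nor the index, and both $M_z - \lambda$ and $W - \lambda$ are injective.
\end{Remark}

For scalar kernels, the answer can be read off from the diagonal of $k$.

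\begin{Corollary}\label{cor: scalar}
Let $k$ be a scalar band kernel with $M_z$ bounded, and let $r_\pm$ be as in \eqref{eqn: radii}. Then $M_z$ is left-invertible if and only if $\inf_n |a_n/a_{n+1}| > 0$. Moreover
\[
\sigma(M_z) = \{|\lambda| \leq r_+\}, \qquad \sigma_{ap}(M_z) = \sigma_e(M_z) = \{r_- \leq |\lambda| \leq r_+\},
\]
and $M_z - \lambda$ has index $-1$ for $|\lambda| < r_-$. The numbers $r_\pm$ do not change if $a_n$ is replaced by $C_{nn}^{1/2}$ in \eqref{eqn: radii}.
\end{Corollary}
\begin{proof}
All but the last assertion follow from Theorem \ref{thm: main}, \eqref{eqn: Ridge} and continuity of the index.

For the last one, note that $\nu_m(1) = C_{mm}^{1/2}$ in $\clh_k$. We first check that removing a factor $q$ changes $\nu_m(1)$ only within constant multiples. Let $v$ and $v'$ be the vectors $v_m(1)$ before and after the removal, with the two spaces identified. Then $v = q(T)^* v'$, and both vectors lie in $\cln = \clh_{m-J} \ominus \clh_{m+1}$ (for $m \geq J$). Hence $v = q(T_\cln)^* v'$, where $T_\cln$ is the compression of $T$ to $\cln$. Since $T_\cln^{J+1} = 0$ and $q(0) \neq 0$, the norms of $q(T_\cln)$ and of its inverse are bounded independently of $m$. So $\|v\|$ and $\|v'\|$ are comparable.

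Now Lemma \ref{lemma: normalized} and Proposition \ref{prop: circle}, with $D = 0$, show that for $\lambda \neq 0$ the operator $M_z - \lambda$ is left-invertible if and only if the sequence $|\lambda|^m C_{mm}^{1/2}$ satisfies \eqref{eqn: H} for some $C_0$ and $N$. The same criterion applies to the space with orthonormal basis $\{C_{nn}^{1/2} z^n\}_{n \geq 0}$, whose shift is bounded by \eqref{eqn: chain}. The two annuli therefore agree away from $0$, and hence they have the same radii.
\end{proof}

\section{Shimorin left inverses and Shimorin models}\label{sect: Shimorin}

For a left-invertible operator $T$, the Shimorin left inverse $L_T = (T^*T)^{-1} T^*$ is the left inverse that vanishes on $\ker T^*$. It has the smallest norm among all left inverses. If $d=1$, we write $f_n = z^n p_n$. The next proof does not use Sections \ref{sect: dichotomy}--\ref{sect: spectra}.

\begin{Theorem}\label{thm: norm}
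Let $k$ be a scalar band kernel of bandwidth $J$ with $M_z$ bounded. If $\epsilon = \inf_n |a_n/a_{n+1}| > 0$, then $M_z$ is left-invertible and
\[
\frac{1}{\epsilon} \leq \|L_{M_z}\| \leq \frac{2 \cdot 7^J}{\epsilon} \Big(\frac{\|M_z\|}{\epsilon}\Big)^{2J}.
\]
The exponent $2J$ cannot be lowered, even if $2 \cdot 7^J$ is replaced by another constant depending on $J$.
\end{Theorem}
\begin{proof}
By dilation and Lemma \ref{lemma: reduced}, we may work in a reduced band space of bandwidth $J$ with $\|T\| = 1$. Then $\epsilon \leq 1$, and the $p_n$ have no common zero. Put $\rho = \epsilon^2/6$.

\smallskip

\NI\textsf{Step 1: No $p_n$ vanishes in $|z| < \rho$.} Write $T f_n = \sum_{j \geq 0} t_{nj} f_{n+1+j}$, so that $|t_{nj}| \leq 1$ and $t_{n0} = a_n/a_{n+1}$. With $\phi_n = p_{n+1}/p_n$, division by $f_{n+1}$ gives
\[
\phi_n^{-1} = t_{n0} + \psi_n, \qquad \psi_n = \sum_{j \geq 1} t_{nj} z^j \phi_{n+1} \cdots \phi_{n+j}.
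\]
Consider the submultiplicative seminorms $[g]_l = \sum_{j \leq l} |\hat{g}(j)| \rho^j$. We claim that $[\phi_n]_l \leq 2/\epsilon$ for all $n$ and $l$. This is clear for $l=0$. If it holds for some $l$ and all $n$, then
\[
[\psi_n]_{l+1} \leq \sum_{j \geq 1} \Big(\frac{2\rho}{\epsilon}\Big)^j = \sum_{j \geq 1} \Big(\frac{\epsilon}{3}\Big)^j \leq \frac{\epsilon}{2},
\]
and the Neumann series gives $[\phi_n]_{l+1} \leq 2/\epsilon$. This proves the claim. Hence $\phi_n$ and $\phi_n^{-1}$ are analytic in $|z| < \rho$. So all the $p_n$ have the same zeros in this disc, and therefore they have none.

\smallskip

\NI\textsf{Step 2: The left inverse.} Write $q_n = p_n/a_n = 1 + z s_n$. By Step 1, $|\hat{q}_n(j)| \leq \binom{J}{j} \rho^{-j}$. Multiplying $1 = q_n - z s_n$ by $f_{n+1}/z$, we get
\[
\frac{f_{n+1}}{z} = \frac{a_{n+1}}{a_n}\, q_{n+1} f_n - s_n f_{n+1} \qquad (n \geq 0).
\]
Define $B_j$ and $D_j$ to be zero on $f_0$, and let
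\[
B_j f_{n+1} = \frac{a_{n+1}}{a_n}\, \hat{q}_{n+1}(j) f_n \quad \mbox{and} \quad D_j f_{n+1} = \hat{q}_n(j) f_{n+1}.
\]
Then $L = \sum_{j=0}^J T^j B_j - \sum_{j=1}^J T^{j-1} D_j$ satisfies $L f_0 = 0$, $L f_{n+1} = f_{n+1}/z$ and
\[
\|L\| \leq \Big(\frac{1}{\epsilon} + 1\Big) \Big(1 + \frac{1}{\rho}\Big)^J \leq \frac{2}{\epsilon} \Big(\frac{7}{\epsilon^2}\Big)^J.
\]
From $TL = I - P_0$ and the injectivity of $T$, we get $LT = I$. Since $\ker T^* = \C f_0$, it follows that $L = L_T$. The lower bound follows from $\langle L f_{n+1}, f_n \rangle = a_{n+1}/a_n$.

\smallskip

\NI\textsf{Step 3: Sharpness.} Let $t > 0$. Put $p_n = 1$ for $n \geq 2J$, and
\[
p_n = p_{n+1} + t z p_{n+2} \qquad (0 \leq n < 2J).
\]
Then $\deg p_{2J-i} \leq \lceil i/2 \rceil$ and $p_n(0) = 1$. So $\{z^n p_n\}_{n \geq 0}$ defines a kernel of bandwidth $J$ with $\epsilon = 1$. We have $z f_n = f_{n+1} + t f_{n+2}$ for $n < 2J$, and $z f_n = f_{n+1}$ otherwise. Hence $\|M_z\| \leq 1+t$ and
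\[
M_z \Big(\sum_{n=0}^{2J} (-t)^n f_n\Big) = f_1.
\]
Thus $\|L_{M_z}\| \geq t^{2J}$, and we let $t \to \infty$.
\end{proof}

Next we recall Shimorin's model \cite{SS}. Let $T$ be left-invertible with $\bigcap_n T^n \clh = \{0\}$, and let $\clw = \ker T^*$. Then
\[
(Uf)(z) = \sum_{n \geq 0} (P_\clw L_T^n f) z^n
\]
is a unitary from $\clh$ onto the reproducing kernel Hilbert space of the \textit{Shimorin kernel}
\[
k_T(z,w) = P_\clw (I - z L_T)^{-1} (I - \bar{w} L_T^*)^{-1}|_\clw,
\]
and $UT = M_z U$. The kernel is defined on the disc of radius $1/r(L_T)$, where $r(L_T)$ is the spectral radius. The proof below rests on the observation that $k_{M_z}$ is the normalized kernel of Curto and Salinas \cite{CS}.

\begin{Theorem}\label{thm: Shimorin}
Let $k$ be a band kernel with $M_z$ bounded and left-invertible.
\begin{enumerate}
\item The kernel $k_{M_z}$ has finite bandwidth if and only if $F_0^{-1} F_n$ is a polynomial for every $n$.
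\item If $d=1$, this means that $p_0$ divides every $p_n$, and then the least bandwidth of $k_{M_z}$ is $\max_n \deg p_n - \deg p_0$.
\item If $d=1$ and $q$ is the greatest common divisor of the $p_n$, then
\[
1/r(L_{M_z}) = \min \big(\{r_-\} \cup \{|\zeta| : (p_0/q)(\zeta) = 0\}\big).
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
Write $T = M_z$ and $L = L_T$. By Lemma \ref{lemma: basic}, $\clw = \clw_0$, which we identify with $\C^d$ by means of $F_0$. Iterating $I = P_0 + TL$ gives
\[
f = \sum_{n < m} z^n P_0 L^n f + z^m L^m f \qquad (m \geq 1).
\]
Hence $f = F_0\, Uf$ as power series. So $U$ preserves orders of vanishing at $0$, and the columns of $F_0^{-1} F_n$ form an orthonormal basis of the $n$-th space $U \clw_n$ of the model. Now (1) and (2) follow from Lemma \ref{lemma: Cholesky} and the degree bound for the removal of a factor.

For (3), remove the factor $q$, so that the space is reduced. The operator $L$ is onto and has kernel $\C f_0$. Thus $I - \lambda L = L(T - \lambda)$ is invertible if and only if $T - \lambda$ is left-invertible and its range is a complement of $\C f_0$. By Corollary \ref{cor: scalar}, this fails for $|\lambda| = r_-$. For $|\lambda| < r_-$, the range is the kernel of a non-zero bounded functional, which on the dense set of polynomials is a multiple of evaluation at $\lambda$. So in this disc $I - \lambda L$ is invertible exactly when $(p_0/q)(\lambda) \neq 0$.
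\end{proof}

For $p_n = a_n + b_n z$, part (2) shows that $k_{M_z}$ is tridiagonal if $b_0 = 0$ or $\{b_n/a_n\}$ is constant, and that otherwise it has no finite bandwidth at all. This contains the classification of Das and Sarkar, without the assumption \eqref{eqn: old}.

\section{Final comments and examples}\label{sect: final}

We begin by comparing our setting with \eqref{eqn: old}.

\begin{Remark}\label{rem: similar}
Assume \eqref{eqn: old}, and consider the space with orthonormal basis $e_n = a_n z^n$. Then $f_n = (I + V) e_n$, where $V$ is the shift with weights $b_n/a_{n+1}$. The spectral radius of $V$ is less than $1$, so $I + V$ is invertible. Hence $\clh_k$ is the same space with an equivalent norm, and $M_z$ is similar to $W$.
\end{Remark}

The next example is of the kind considered in \cite{AFM, AM08}. It shows that Theorem \ref{thm: main} cannot be improved to a statement about similarity. We use the standard fact that $\|M_z\| \leq c$ if and only if $(c^2 - z\bar{w}) k(z,w)$ is positive definite.

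\begin{Example}\label{ex: not similar}
Let
\[
k(z,w) = \sum_{n \geq 0} \frac{z^n \bar{w}^n}{(n+1)^2} + \frac{(1-z)(1-\bar{w})}{1 - z\bar{w}}.
\]
This kernel is tridiagonal, $\|M_z\| \leq 2$ and $2 \leq C_{nn} \leq 3$. By Corollary \ref{cor: scalar}, $M_z$ is left-invertible and $\sigma_{ap}(M_z) = \T$. The polynomials lie in $\clh_k$ and are dense.

The vectors $k(\cdot, r)$ stay bounded as $r \uparrow 1$. Any weak limit point $y$ satisfies $M_z^* y = y$ and $\langle 1, y \rangle = 1$. On the other hand, an eigenvector of $M_z^*$ for $-1$ would make evaluation at $-1$ bounded on polynomials. This would give
\[
2|q(-1)| \leq C \|(1-z) q\|_{\clh_k} \leq C \|q\|_{H^2} \qquad (q \in \C[z]),
\]
which is false. So the point spectrum of $M_z^*$ is not rotation invariant, and $M_z$ is not similar to any weighted shift.
\end{Example}

We end by showing that both finiteness assumptions in Theorem \ref{thm: main} are needed, already for $\lambda = 0$. The first example is a tridiagonal kernel with $d = \infty$.

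\begin{Example}
Let $\{e_j\}_{j \geq 0}$ be the standard basis of $\cle = \ell^2$. Define $B_n e_j = e_{j+1}$ for $j \geq n$, and $B_n e_j = 0$ for $j < n$. Put
\[
F_n(z) = (I + z B_n) z^n \quad \mbox{and} \quad k(z,w) = \sum_{n \geq 0} F_n(z) F_n(w)^*.
\]
Then $k$ is tridiagonal, and $\{\eta_n\} \mapsto \sum_n F_n \eta_n$ is a unitary from $\ell^2(\cle)$ onto $\clh_k$. Every $A_n$ is the identity, so $W$ is an isometry. Since $B_{n+2}(B_n - B_{n+1}) = 0$, we have
\[
z F_n = F_{n+1} + F_{n+2} (B_n - B_{n+1}).
\]
Hence $\|M_z\| \leq 2$ and $z F_n e_n = F_{n+1} e_n + F_{n+2} e_{n+1}$. The vector $g = \sum_{n < m} (-1)^n F_n e_n$ satisfies $\|g\|^2 = m$ and $\|zg\|^2 = 2$. So $M_z$ is not left-invertible.
\end{Example}

The second example is a scalar kernel whose bandwidth grows as slowly as we please.

\begin{Example}
Let $\{J_n\}_{n \geq 0}$ be a non-decreasing unbounded sequence of positive integers. Put $N_0 = 0$, and choose $N_j \geq N_{j-1} + j^2$ with $J_{N_j} \geq j^2$ for $j \geq 1$. Define
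\[
g_j(z) = z^{N_j} \sum_{i=0}^{j-1} z^{ij} \quad \mbox{and} \quad k(z,w) = \frac{1}{1 - z\bar{w}} + \sum_{j \geq 1} \frac{g_j(z) \overline{g_j(w)}}{1 - z\bar{w}/4}.
\]
Then $\|M_z\| \leq 2$, and $C_{mn} = 0$ for $m > n + J_n$. As in Lemma \ref{lemma: Cholesky}, $\clh_k$ has an orthonormal basis $\{z^n p_n\}_{n \geq 0}$ with $\deg p_n \leq J_n$. The $g_j$ have disjoint sets of exponents, so $C_{nn} \leq 7/3$. The number $|a_n| = |p_n(0)|$ is the norm of $E_n$ on $\clh_n$, and $\|z^n\| \leq 1$. Hence $1 \leq |a_n|^2 \leq 7/3$, and $W$ is left-invertible.

Now $h_j = g_j/z$ lies in $\clh_k$, and $\|z h_j\| = \|g_j\| \leq 1$. The functional
\[
\varphi_j(f) = \sum_{i=0}^{j-1} \hat{f}(N_j - 1 + ij)
\]
satisfies $\varphi_j(h_j) = j$. From the formula for $k$,
\[
\|\varphi_j\|^2 = j + \sum_{i \geq 1} \sum_{l \geq 0} 4^{-l} |\varphi_j(z^l g_i)|^2.
\]
Here $|\varphi_j(z^l g_i)| \leq j$, and $\varphi_j(z^l g_i) = 0$ unless $i \leq j$ and $l \geq j-1$. For $i \neq j$ this follows from the spacing of the $N_j$. For $i = j$ it holds because a non-zero value requires $l \equiv -1 \pmod j$. Thus $\|\varphi_j\|^2 = O(j)$, and $\|h_j\| \geq j/\|\varphi_j\| \to \infty$. So $M_z$ is not left-invertible.
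\end{Example}

\end{document}
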